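\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Localization for potentials generated by expanding maps]{Anderson localization on $\Z^d$ for potentials generated by expanding maps}
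\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators on $\Z^d$ whose potential is sampled along one orbit of a chaotic dynamical system. In every dimension we prove Anderson and dynamical localization, at large coupling and for almost every orbit, in two cases. The first is a monotone sampling function over an algebraic $\Z^d$-action such as $\times2,\times3$. The second is any non-constant trigonometric polynomial over an orbit of $x\mapsto bx$, with $b$ large, which is written on the lattice line by line.
\end{abstract}

\maketitle

\section{Introduction}

A bounded potential $V:\Z^d\to\R$ and a coupling constant $\lambda>0$ define a Schr\"odinger operator
\begin{equation}\label{eqn:H}
H=T+\lambda V
\end{equation}
on $\ell^2(\Z^d)$. Here $T$ is the discrete Laplacian or, more generally, any Hermitian matrix with $|T(n,n')|\le1$ and with $T(n,n')=0$ unless $|n-n'|=1$, where $|\cdot|$ denotes the maximum norm on $\Z^d$. We call $H$ \emph{localized} if it has an orthonormal basis of exponentially decaying eigenfunctions and
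$$\sup_{t\in\R}\sum_{n\in\Z^d}|n|^q\,|\langle\delta_n,e^{-itH}\delta_v\rangle|^2<\infty,\quad\forall v\in\Z^d,\ \forall q>0.$$
Independent potentials with a bounded density give almost sure localization for large $\lambda$; see \cite{FS,DK1,Ki}. A natural question is whether deterministic chaos can replace independence, that is, whether one orbit of an expanding or hyperbolic system carries enough disorder.

In Bourgain and Schlag \cite{BS}, which builds on \cite{CS}, this question was studied for $d=1$, with $V(n)=f(2^nx)$ and with the analogous potentials over toral automorphisms. They proved Anderson localization at small coupling outside certain energy intervals. Avila, Damanik and Zhang \cite{ADZ1,ADZ2} removed the restriction on the energy and treated general hyperbolic base maps. See also \cite{BB} for maps with large expansion, and \cite{PWP} for monotone $f$ at large coupling. All these works depend on transfer matrices.

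For $d\ge2$, localization is known for analytic quasi-periodic potentials \cite{BGS,B2,JLS}. There one uses that the whole potential extends to a fixed complex neighborhood of the phase space, a property which expansion destroys. In Chulaevsky \cite{C}, deterministic potentials are treated by letting the sampling function depend on infinitely many random parameters. Results for correlated random potentials, such as \cite{DK2,B1,Kr}, need regular conditional distributions or an independent variable at each site. To our knowledge, it has remained open whether a prescribed sampling function over an expanding or hyperbolic system with finite-dimensional phase space can produce localization when $d\ge2$.

We answer this question affirmatively, in every dimension, for two classes of potentials. For the first class, let $\alpha_1,\dots,\alpha_d$ be multiplicatively independent positive algebraic numbers, and write $\alpha^n=\alpha_1^{n_1}\cdots\alpha_d^{n_d}$. Let $X$ be the compact group of homomorphisms from the additive group $\Z[\alpha_1^{\pm1},\dots,\alpha_d^{\pm1}]$ to $\TT=\R/\Z$, with its Haar measure. Multiplication by $\alpha^n$ induces a mixing $\Z^d$-action on $X$. Given $f:\TT\to\R$, put
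\begin{equation}\label{eqn:VA}
V(n)=f(x(\alpha^n)),\quad x\in X.
\end{equation}
For $\alpha=(2,3)$, the restriction of $V$ to the positive quadrant is $f(2^{n_1}3^{n_2}y)$, with $y$ uniformly distributed in $\TT$. If the $\alpha_i$ are units, then $X$ is a torus and the action is by commuting toral automorphisms.

For the second class, we write one orbit of a single expanding map on the lattice. Denote $\Lambda_R(u)=\{n\in\Z^d:|n-u|\le R\}$. An injection $\tau:\Z^d\to\N=\{0,1,\dots\}$ is called a \emph{scan} if, for some $C_*\ge1$, it satisfies:
\begin{itemize}
\item[(S1)] $|\tau(n)-\tau(n')|\ge|n-n'|$ for all $n,n'$.
\item[(S2)] If $R\ge C_*$ and $|u|\ge R^2$, then $\Lambda_R(u)$ can be partitioned into sets of at most $C_*R$ sites, so that $|\tau(n)-\tau(n')|\ge R^2/C_*$ whenever $n$ and $n'$ lie in different sets.
\end{itemize}
The enumeration of $\Z^2$ along the square spiral is a scan, and there are raster scans in every dimension; see \S\ref{subsec:scans}. Given a scan and an integer $b\ge2$, put
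\begin{equation}\label{eqn:VB}
V(n)=f(b^{\tau(n)}x),\quad x\in\TT.
\end{equation}

\begin{maintheorem}
Let $d\ge1$, and assume one of the following.
\begin{itemize}
\item[(i)] $V$ is given by \eqref{eqn:VA}, $f$ is bounded, and there are $c_0,\kappa>0$ such that $f(y')-f(y)\ge c_0(y'-y)^\kappa$ for $0\le y<y'<1$.
\item[(ii)] $V$ is given by \eqref{eqn:VB}, $f$ is a non-constant real trigonometric polynomial, and $b$ is larger than a constant depending only on $f$ and $d$.
\end{itemize}
Then there is $\lambda_0$ such that, for each $\lambda\ge\lambda_0$ and each $T$, the operator \eqref{eqn:H} is localized for almost every $x$.
\end{maintheorem}

\begin{rmk}
No energies are excluded, and $x$ is the only random parameter. Since entries of $T$ may be set to zero, the theorem also applies to the restriction of $H$ to any subset of $\Z^d$. For example, if $\{\cdot\}$ denotes the fractional part, then $\Delta+\lambda\{2^{n_1}3^{n_2}y\}$ on $\ell^2(\N^2)$ is localized for large $\lambda$ and almost every real $y$.
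\end{rmk}

The main difficulty is the Wegner estimate, because the potential cannot be varied at one site while the other sites stay fixed. We prove such an estimate for boxes of radius $R$ only at the exponentially small resolution $e^{-KR}$. What makes this sufficient is that $K$ does not depend on $\lambda$, whereas solutions decay at a rate of order $\log\lambda$. The multiscale argument in \S\ref{sec:resonances} is a variant of those in \cite{FS,DK1}, arranged to use only this estimate and the decay of correlations between two boxes. An exponential loss is absorbed by strong disorder in a similar way in \cite{I}.

In case (i), the Wegner estimate comes from monotonicity of eigenvalues along an unstable direction. Monotonicity has been used for related potentials in \cite{B1,JK,PWP}. In case (ii) it is not available, and we use instead Proposition \ref{prop:nonflat}. It says that a multi-affine function of $N$ values of $f$ along an orbit is rarely smaller than $e^{-K_0N}$ times the norm of its coefficients. The key step is Lemma \ref{lem:step}, where cancellation between the fastest variable and the slower ones is excluded by looking far from the real axis. Complex continuation to a region where one term dominates is a device of Herman \cite{H}. For sums over inverse branches of a polynomial, it is used to prove non-flatness in \cite[\S2.4]{GS}.

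Our method does not cover smooth sampling functions in \eqref{eqn:VA}, or small $b$ in \eqref{eqn:VB}. In particular, we leave open the case of the potential $\cos(2\pi\,2^{n_1}3^{n_2}y)$.

\section{Preliminaries}

\subsection{Two properties of the potential}\label{subsec:MW}

After rescaling $\lambda$ and dividing $H$ by it, we assume from now on that
$$|f|\le1,\quad H=\lambda^{-1}T+V,\quad\lambda\ge3^d.$$
In particular $\|\lambda^{-1}T\|\le1$. A \emph{box} is a set $\Lambda=\Lambda_R(u)$ with $R$ a positive integer, and $H_\Lambda$, $V_\Lambda$ denote the restrictions of $H$, $V$ to it. The letters $C$ and $c$ stand for positive constants which never depend on $\lambda$ or $T$.

We shall show that in both cases of the Main Theorem there are constants $K\ge2$ and $R_*$ with the following properties. Probabilities refer to the variable $x$.
\begin{itemize}
\item[(M)] Let $\Lambda=\Lambda_R(u)$ and $\Lambda'=\Lambda_R(u')$. If $\varphi:\R^\Lambda\to[0,1]$ and $\varphi':\R^{\Lambda'}\to[0,1]$ are $1$-Lipschitz for the maximum norm, then
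$$|\Cov(\varphi(V_\Lambda),\varphi'(V_{\Lambda'}))|\le\exp(KR-|u-u'|/K).$$
\item[(W)] Let $\Lambda=\Lambda_R(u)$ with $R\ge R_*$ and $|u|\ge R^2$. Then for every fixed Hermitian matrix $A$ on $\ell^2(\Lambda)$,
$$\PP\{\dist(0,\sigma(A+V_\Lambda))\le e^{-KR}\}\le R^{-40d}.$$
\end{itemize}
Both properties persist when $K$ is increased. They are all that \S\ref{sec:resonances} and \S\ref{sec:proof} use about $V$, apart from $|V|\le1$.

\subsection{Examples of scans}\label{subsec:scans}

Consecutive sites of the square spiral in $\Z^2$ are neighbors, so (S1) holds. Let $R$ be large and $|u|\ge R^2$. If two sites of $\Lambda_R(u)$ are visited less than $|u|$ steps apart, the part of the spiral between them has at most one corner, and hence stays in $\Lambda_R(u)$. So (S2) holds for the partition of the box into arcs of the spiral, each of which has at most $4R+1$ sites.

For general $d$, list the sites by increasing norm, and break ties lexicographically. Let $\tau(0)=0$ and $\tau(n^+)=\tau(n)+|n^+-n|$, where $n^+$ is the successor of $n$. Then (S1) is the triangle inequality. Call a \emph{line} the set of all sites with a given norm $j$ and given first $d-1$ coordinates. Its sites are listed consecutively, with last coordinate going from $-j$ to $j$, so it takes time at least $2j$ to pass to the next line. Thus (S2) holds for the partition into lines.

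\subsection{Decay of correlations}

\begin{lem}\label{lem:M}
Property {\rm(M)} holds in both cases of the Main Theorem.
\end{lem}

\begin{proof}
In case (ii) we may assume that $g:=|u-u'|-2R\ge1$. Write $x=\sum_{i\ge1}\epsilon_ib^{-i}$, with independent digits $\epsilon_i$. Replacing $b^{\tau(n)}x$ by $\sum_{i=1}^g\epsilon_{\tau(n)+i}b^{-i}$ changes $V(n)$ by at most $C2^{-g}$. By (S1), the modified potentials on $\Lambda$ and $\Lambda'$ depend on disjoint sets of digits. So the covariance is at most $C2^{-g}$ in modulus, which gives (M).

In case (i), let $\mathbb F=\mathbb Q(\alpha_1,\dots,\alpha_d)\subset\R$. We may take $x$ to be a Haar distributed homomorphism from the additive group $\mathbb F$ to $\TT$, since its restriction to a subgroup is again Haar distributed. Let $h$ be the logarithmic Weil height; see \cite[Chapter 1]{BG}. By the product formula, $n\mapsto h(\alpha^n)$ is a finite sum of absolute values of linear forms, so it extends to a seminorm on $\R^d$. By multiplicative independence and Northcott's theorem, its unit ball contains only finitely many integer points. Hence it is a norm, and
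\begin{equation}\label{eqn:height}
h(\alpha^n)\ge c|n|,\quad\forall n\in\Z^d.
\end{equation}

Fix an integral basis $\omega_1,\dots,\omega_\ell$ of $\mathbb F$ and an integer $q\ge1$ such that all $q\alpha_i^{\pm1}$ are algebraic integers. Define $\theta\in\TT^\ell$ by $\theta_i=x(q^{-dR}\alpha^u\omega_i)$, and define $\theta'$ in the same way from $u'$. For $n\in\Lambda$, the number $q^{dR}\alpha^{n-u}$ is an algebraic integer whose conjugates are bounded by $e^{CR}$. Therefore
$$x(\alpha^n)=\beta_n\cdot\theta,\quad\mbox{where }\beta_n\in\Z^\ell\mbox{ and }|\beta_n|\le e^{CR}.$$
The same holds for $\Lambda'$ and $\theta'$.

Let $(k,k')\in\Z^{2\ell}\setminus\{0\}$, and put $\xi=\sum k_i\omega_i$ and $\xi'=\sum k_i'\omega_i$. The corresponding Fourier coefficient of the law of $(\theta,\theta')$ vanishes unless $\alpha^u\xi+\alpha^{u'}\xi'=0$. In the latter case
$$h(\alpha^{u-u'})\le h(\xi)+h(\xi')\le C+2\log|(k,k')|.$$
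By \eqref{eqn:height}, the coefficient therefore vanishes whenever $|(k,k')|\le Q:=ce^{c|u-u'|}$. We may assume $Q\ge1$. By the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the probability that $(\theta,\theta')$ lies in a given cube differs from the volume of the cube by at most $C/Q$.

Let $M=\lceil Q^{1/(2\ell+1)}\rceil$, and round the coordinates of $\theta,\theta'$ down to multiples of $1/M$, obtaining $\bar\theta,\bar\theta'$. The law of $(\bar\theta,\bar\theta')$ is within $CM^{2\ell}/Q\le C/M$ of the uniform law in total variation. Moreover, $f$ has bounded variation and $\beta_n\cdot\theta$ is uniformly distributed in $\TT$, so
$$\EE\max_{n\in\Lambda}|f(\beta_n\cdot\theta)-f(\beta_n\cdot\bar\theta)|\le e^{CR}/M,$$
and likewise for $\Lambda'$. Thus the covariance is at most $e^{CR}/M$ in modulus, which gives (M).
\end{proof}

\subsection{Monotone sampling functions}

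\begin{lem}\label{lem:monotone}
Property {\rm(W)} holds in case {\rm(i)}.
\end{lem}

\begin{proof}
For $s\in\R$, the map $\xi\mapsto s\alpha^{-u}\xi\bmod1$ is an element of $X$. Translation by it preserves the Haar measure and replaces $V$ by
$$V^s(n)=f(x(\alpha^n)+s\alpha^{n-u}).$$
Fix $x$. For $n\in\Lambda$ we have $e^{-CR}\le\alpha^{n-u}\le e^{CR}$. So the values of $s$ at which one of these arguments of $f$ equals $0\in\TT$ cut $[0,1]$ into at most $e^{CR}$ intervals. If $s<s'$ lie in the interior of one interval, then
$$V^{s'}(n)-V^s(n)\ge c_0\big(e^{-CR}(s'-s)\big)^\kappa,\quad\forall n\in\Lambda.$$
By the min-max principle, the $j$-th eigenvalue of $A+V^s_\Lambda$ increases by at least the same amount. Within one interval, it therefore lies in $[-\eta,\eta]$ only for $s$ in a set of diameter at most $e^{CR}\eta^{1/\kappa}$. Summing over $j$ and over the intervals, and integrating in $x$, we obtain
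$$\PP\{\dist(0,\sigma(A+V_\Lambda))\le\eta\}\le e^{CR}\eta^{1/\kappa}.$$
Now take $\eta=e^{-KR}$ with $K$ large.
\end{proof}

\section{Non-flatness along an orbit}\label{sec:nonflat}

Throughout this section $f$ is a real trigonometric polynomial of degree $k_f\ge1$, regarded as an entire function. A polynomial $D\in\CC[v_1,\dots,v_N]$ is \emph{multi-affine} if it has degree at most one in each variable. Let $\|D\|$ denote the Euclidean norm of its vector of coefficients. Our goal is the following estimate, from which (W) will be deduced in case (ii).

\begin{prop}\label{prop:nonflat}
There is $K_0=K_0(f)$, and for each $p\ge1$ there are $b_0$ and $C_p$ depending only on $f$ and $p$, with the following property. Let $a_1,\dots,a_N$ be positive integers with $a_{j+1}\ge b_0a_j$. Then for every multi-affine $D$ and every $M\ge N$,
$$\big|\big\{y\in[0,1):|D(f(a_1y),\dots,f(a_Ny))|<e^{-K_0M}\|D\|\big\}\big|\le C_pM^{-p}.$$
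\end{prop}

\begin{rmk}
A lower bound on the ratios is needed here. If $f(y)=\cos2\pi y$ and $a_j=2^{j-1}$, then every polynomial in $\cos2\pi y$ of degree less than $2^N$ arises from some $D$. The estimate fails for $(1+\cos2\pi y)^{2^N-1}$.
\end{rmk}

We shall substitute the variables one at a time, and follow the Riesz measure of the logarithm of the norm of the remaining coefficients. The facts about subharmonic functions that we use can be found in \cite{R}. Let $B(x,r)$ be the open disk in $\CC$ with center $x$ and radius $r$. For a subharmonic function $U\not\equiv-\infty$, write $\mu_U=\frac1{2\pi}\Delta U$. One substitution is described by the next lemma.

\begin{lem}\label{lem:step}
There are $r_0,C_1\ge1$, depending only on $f$, with the following property. Let $P,Q$ be entire functions with values in a finite-dimensional Hilbert space, not both identically zero, and put
$$U=\log\|(P,Q)\|,\quad W=\log\|P+fQ\|.$$
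Suppose that $x\in\R$, $r\ge r_0$ and $\mu_U(B(x,16r))\le r$. Then $W\not\equiv-\infty$,
\begin{equation}\label{eqn:mass}
\mu_W(B(x,2r))\le C_1r,
\end{equation}
and
\begin{equation}\label{eqn:loss}
W(z)\ge U(z)-C_1r-\int_{B(x,2r)}\log^+\frac r{|z-\zeta|}\,d\mu_W(\zeta),\quad\forall z\in B(x,r).
\end{equation}
\end{lem}

\begin{proof}
Write $B_\rho=B(x,\rho)$, and let $\cM_U(\rho)$ be the mean of $U$ on $\partial B_\rho$. Jensen's formula reads
\begin{equation}\label{eqn:Jensen}
\cM_U(\rho_2)-\cM_U(\rho_1)=\int_{\rho_1}^{\rho_2}\mu_U(B_\rho)\,\frac{d\rho}\rho.
\end{equation}
The function $w=\frac12\log(1+|f|^2)$ is subharmonic and non-negative. Far from the real axis one of the two extreme terms of $f$ dominates, so $w(z)=2\pi k_f|\im z|+O(1)$ on $\CC$. Hence
\begin{equation}\label{eqn:meanw}
\cM_w(\rho)=4k_f\rho+O(1),
\end{equation}
and \eqref{eqn:Jensen} gives $\mu_w(B_{16r})\le Cr$.

Let $\nu$ be the restriction of $\mu_U+\mu_w$ to $B_{16r}$. Its mass is at most $Cr$. On $B_{16r}$ we have $U+w=h-g$, where $h$ is harmonic and
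$$g(z)=\int\log\frac{32r}{|z-\zeta|}\,d\nu(\zeta)\ge0.$$
In particular $U\le h$. By the Cauchy--Schwarz inequality, also $W\le U+w\le h$. We shall find a point $z_0$ with
\begin{equation}\label{eqn:z0}
|z_0-x|\le4r\quad\mbox{and}\quad h(z_0)-W(z_0)\le Cr.
\end{equation}

For $\rho\le4r$,
$$\sup_{\partial B_\rho}g\le\int\log\frac{32r}{\big|\rho-|\zeta-x|\big|}\,d\nu(\zeta),$$
and the average of the right side over an interval of length $r$ is at most $Cr$. So there are $\rho_1\in[r,2r]$ and $\rho_2\in[3r,4r]$ such that $g\le Cr$ on both circles $\partial B_{\rho_i}$. In particular $U$ is finite there.

Suppose that $\|P+fQ\|\le\frac12\|(P,Q)\|$ everywhere on these circles. The vector $(P,Q)$ differs by $(P+fQ,0)$ from $(-fQ,Q)$, whose norm is $e^w\|Q\|$. Thus $\big|U-w-\log\|Q\|\big|\le\log2$ on both circles. The circular means of $\log\|Q\|$ are non-decreasing, so \eqref{eqn:meanw} gives
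$$\cM_U(\rho_2)-\cM_U(\rho_1)\ge4r-C.$$
But the left side is at most $r\log4$, by \eqref{eqn:Jensen} and the hypothesis. This is a contradiction if $r_0$ is large. Therefore $W(z_0)\ge U(z_0)-\log2$ at some point $z_0$ of one of the circles. At this point $h-W\le w+g+\log2\le Cr$, which proves \eqref{eqn:z0}.

Now $h-W$ is a non-negative superharmonic function on $B_{16r}$, finite at $z_0$. Let $G$ be the Green function of this disk. The Riesz decomposition gives
$$h-W=h_1+\int_{B_{16r}}G(\cdot,\zeta)\,d\mu_W(\zeta),$$
with $h_1\ge0$ harmonic. Since $G(z_0,\zeta)\ge c$ for $\zeta\in B_{8r}$, \eqref{eqn:mass} follows from \eqref{eqn:z0}. For $z\in B_r$ we have $h_1(z)\le Ch_1(z_0)$ and
$$G(z,\zeta)\le\log^+\frac r{|z-\zeta|}+CG(z_0,\zeta),\quad\forall\zeta\in B_{16r}.$$
Indeed, for $\zeta\in B_{8r}$ this follows from $G(z,\zeta)\le\log(32r/|z-\zeta|)$, and for the other $\zeta$ it follows from Harnack's inequality in $B_{8r}$. Hence
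$$h(z)-W(z)\le C\big(h(z_0)-W(z_0)\big)+\int_{B_{2r}}\log^+\frac r{|z-\zeta|}\,d\mu_W(\zeta).$$
Together with $U\le h$ and \eqref{eqn:z0}, this proves \eqref{eqn:loss}.
\end{proof}

Let $D\ne0$ and $a_1,\dots,a_N$ be as in Proposition \ref{prop:nonflat}. Multiplying all $a_j$ by one positive integer does not change the measure to be estimated, so we assume $a_1\ge r_0$. For $1\le j\le N+1$, let $F_j(z)$ be the vector of coefficients of
$$D(f(a_1z),\dots,f(a_{j-1}z),v_j,\dots,v_N),$$
regarded as a polynomial in $v_j,\dots,v_N$. For $j\le N$, we separate the monomials which do not contain $v_j$ from those which do, and obtain
$$F_j=(P_j,Q_j),\quad F_{j+1}(z)=P_j(z)+f(a_jz)Q_j(z).$$
Put $U_j=\log\|F_j\|$ and $\mu_j=\mu_{U_j}$. Note that $U_1\equiv\log\|D\|$, and that $F_{N+1}$ is the function to be estimated.

A half-open dyadic interval $J\subset\R$, with center $c_J$, is called \emph{$j$-light} if
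$$\mu_j(B(c_J,16|J|))\le a_j|J|.$$
It is called \emph{$j$-admissible} if $a_j|J|\ge r_0$ and every dyadic interval containing $J$ is $j$-light. If $J$ is $j$-admissible, then Lemma \ref{lem:step} applies in the variable $a_jz$, with $r=a_j|J|$. It shows that $F_{j+1}\not\equiv0$ and
\begin{equation}\label{eqn:massJ}
\mu_{j+1}(B(c_J,2|J|))\le C_1a_j|J|.
\end{equation}

\begin{lem}\label{lem:partitions}
Assume that $b_0\ge16C_1$. Then there are partitions $\cP_1,\dots,\cP_N$ of $[0,1)$, where $\cP_j$ consists of $j$-admissible intervals, with the following properties. Write $r_j(y)=a_j|J|$ for $y\in J\in\cP_j$.
\begin{itemize}
\item[(i)] $r_1<2r_0$, and for $j<N$ each $J\in\cP_j$ is a union of at least two elements of $\cP_{j+1}$.
\item[(ii)] Let $j<N$ and $J\in\cP_j$. Then $r_{j+1}<2r_0$ on $J$, except on a subset of measure at most $96C_1|J|/b_0$, and on that subset $r_{j+1}\le2C_1r_j$.
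\end{itemize}
\end{lem}

\begin{proof}
Since $\mu_1=0$, we can take for $\cP_1$ the dyadic intervals with $r_0\le a_1|J|<2r_0$. Suppose that $\cP_j$ has been constructed, with $j<N$, and let $J\in\cP_j$.

Let $I$ be a dyadic interval which meets $J$ and has $|I|\ge|J|/16$. The dyadic interval $I^*\supset I$ of length $16|I|$ contains $J$, so it is $j$-admissible. Since $B(c_I,16|I|)\subset B(c_{I^*},2|I^*|)$, the estimate \eqref{eqn:massJ} for $I^*$ gives
$$\mu_{j+1}(B(c_I,16|I|))\le16C_1a_j|I|\le a_{j+1}|I|.$$
Thus every such $I$ is $(j+1)$-light. In particular, $J$ and its two halves are $(j+1)$-admissible.

Starting from $J$, bisect an interval whenever both of its halves are $(j+1)$-admissible. This process terminates, and the resulting intervals are the elements of $\cP_{j+1}$ in $J$. Then (i) holds.

Let $J'\subset J$ be one of these elements, with $a_{j+1}|J'|\ge2r_0$. One of its halves, say $I$, is not $(j+1)$-light. By the above, $|I|<|J|/16$. So the disk $B_I=B(c_I,16|I|)$ is contained in $B(c_J,2|J|)$, and
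$$a_{j+1}|I|<\mu_{j+1}(B_I)\le C_1a_j|J|.$$
Hence $r_{j+1}\le2C_1r_j$ on $J'$. Moreover $J'\subset B_I$. By Vitali's covering lemma, we can select disjoint disks among the $B_I$ whose triples cover all the intervals $J'$ in question. The total length of these intervals is therefore at most
$$96\sum_{I\text{ selected}}|I|\le\frac{96}{a_{j+1}}\,\mu_{j+1}(B(c_J,2|J|))\le\frac{96C_1}{b_0}|J|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonflat}]
Let $q=2p$ and $b_0=192C_1(2C_1)^q$. Regard $[0,1)$ as a probability space. For $j>N$, define $\cP_j$ by bisecting all elements of $\cP_{j-1}$, and let $\EE_j$ be the conditional expectation with respect to $\cP_j$. In this proof $C$ may depend on $q$. We shall use Burkholder's inequality \cite{Bu} in the form
\begin{equation}\label{eqn:Burkholder}
\Big\|\sum_{j=1}^Nd_j\Big\|_q\le C\sqrt N\max_j\|d_j\|_q,
\end{equation}
valid for martingale differences $d_j$ since $q\ge2$.

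By Lemma \ref{lem:partitions}, for $j<N$,
$$\EE_j(r_{j+1}^q)\le(2r_0)^q+\tfrac12r_j^q\quad\mbox{and}\quad\EE_j(r_{j+1})\le2r_0+\tfrac12r_j.$$
The first inequality gives $\|r_j\|_q\le4r_0$ for all $j$. Summing the second, and applying \eqref{eqn:Burkholder} to $r_{j+1}-\EE_jr_{j+1}$, we obtain
\begin{equation}\label{eqn:sumr}
\sum_{j=1}^Nr_j\le4r_0N+Z_1,\quad\mbox{where }\|Z_1\|_q\le C\sqrt N.
\end{equation}

By \eqref{eqn:loss}, $U_{j+1}\ge U_j-\Phi_j$ on $[0,1)$, where for $y\in J\in\cP_j$,
$$\Phi_j(y)=C_1r_j(y)+\int_{B(c_J,2|J|)}\ell_\zeta(y)\,d\mu_{j+1}(\zeta),\quad\ell_\zeta(y)=\log^+\frac{|J|}{|y-\zeta|}.$$
The mean of $\ell_\zeta$ on $J$ is at most $2$. So by \eqref{eqn:massJ},
\begin{equation}\label{eqn:meanPhi}
\EE_j\Phi_j\le3C_1r_j.
\end{equation}

Given an integer $s\ge0$, let $\delta=2^{-s/2}$ and $\ell_\zeta^*=\min(\ell_\zeta,\log\delta^{-1})$. With respect to normalized measure on $J$, the $L^q$ norm of $\ell_\zeta-\ell_\zeta^*$ is at most $C\delta^{1/q}$. The function $\ell_\zeta^*$ is Lipschitz with constant $1/(\delta|J|)$. The elements of $\cP_{j+s}$ in $J$ have length at most $\delta^2|J|$, so $\ell_\zeta^*$ varies by at most $\delta$ on each of them. By Minkowski's inequality and \eqref{eqn:massJ},
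$$\|\Phi_j-\EE_{j+s}\Phi_j\|_q\le C2^{-s/(2q)}\|r_j\|_q\le C2^{-s/(2q)}.$$
For fixed $s$, the functions $\EE_{j+s+1}\Phi_j-\EE_{j+s}\Phi_j$, $1\le j\le N$, are martingale differences. Applying \eqref{eqn:Burkholder} to them and summing over $s\ge0$, we get
$$\Big\|\sum_{j=1}^N(\Phi_j-\EE_j\Phi_j)\Big\|_q\le C\sqrt N.$$
Combined with \eqref{eqn:sumr} and \eqref{eqn:meanPhi}, this yields
$$U_{N+1}\ge\log\|D\|-12C_1r_0N-Z_2,\quad\mbox{where }\|Z_2\|_q\le C\sqrt N.$$
For $M\ge N$, Markov's inequality gives $|\{Z_2>M\}|\le CM^{-p}$. So the proposition holds with $K_0=12C_1r_0+1$.
\end{proof}

Since a determinant is multi-affine in its diagonal entries, we obtain the Wegner estimate.

\begin{cor}\label{cor:W}
Let $b_0$ be given by Proposition \ref{prop:nonflat} for $p=42d$. Then {\rm(W)} holds in case {\rm(ii)} for every integer $b\ge b_0$.
\end{cor}

\begin{proof}
Let $g=R^2/C_*$ and $M=C_*R$. Order the sites of $\Lambda$ by their times $\tau(n)$, and cut this list wherever two consecutive times differ by at least $g$. By (S2), each of the resulting blocks $\Gamma_1,\Gamma_2,\dots$ has at most $M$ sites. Let $t_l$ be the first time in $\Gamma_l$.

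With $\epsilon_i$ the digits of $x$ in base $b$, let $y_l\in[0,1]$ have digits $\epsilon_{t_l+1},\dots,\epsilon_{t_{l+1}}$, followed by new independent uniform digits. For the last block take $y_l=b^{t_l}x\bmod1$. The $y_l$ are independent and uniformly distributed. Put
$$\widetilde V(n)=f(b^{\tau(n)-t_l}y_l),\quad n\in\Gamma_l.$$
The arguments of $f$ in $V(n)$ and $\widetilde V(n)$ share at least $g$ initial digits, so $|V-\widetilde V|\le C2^{-g}$ on $\Lambda$.

Let $K=(K_0+1)C_*+1$, $\eta=2e^{-KR}$ and $G=(A+\widetilde V-i\eta)^{-1}$. Fix $n\in\Gamma_l$, and condition on all $y_{l'}$ with $l'\ne l$. Then $\det(A+\widetilde V-i\eta)$ is a non-zero multi-affine polynomial $D$ in the values of $\widetilde V$ on $\Gamma_l$. By Cramer's rule, $G(n,n)=\partial_nD/D$, where $\partial_n$ is the derivative in the variable $\widetilde V(n)$. Since $|\widetilde V|\le1$, we have $|\partial_nD|\le e^M\|D\|$. Now apply Proposition \ref{prop:nonflat} for each $n$. Outside an event of probability at most $CR^{-41d}$, we obtain
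$$|\tr G|\le(2R+1)^de^{(K_0+1)M}<\frac1{2\eta},$$
provided that $R$ is large. On the other hand, an eigenvalue of $A+\widetilde V$ in $[-\eta,\eta]$ would force $\im\tr G\ge1/(2\eta)$. Finally, $C2^{-g}\le e^{-KR}$ for large $R$, and (W) follows.
\end{proof}

\section{Resonances}\label{sec:resonances}

We now fix $K$ and $R_*$ so that (M) and (W) hold, as Lemma \ref{lem:M}, Lemma \ref{lem:monotone} and Corollary \ref{cor:W} allow. Define scales by
$$Y_k=\lfloor L_k^{1/10}\rfloor,\quad L_{k+1}=Y_k^5L_k\le L_k^{3/2},\quad k\ge0.$$
The integer $L_0$ is chosen sufficiently large in terms of $d$, $K$ and $R_*$. In particular, we require $\prod_k(1-3/Y_k)^2\ge\frac12$. Only afterwards is $\lambda_0$ chosen.

\subsection{Double resonances}

We first compare the spectra of two distant boxes.

\begin{lem}\label{lem:twobox}
Let $\Lambda=\Lambda_R(u)$ and $\Lambda'=\Lambda_{R'}(u')$, where $L_0\le R\le R'$, $|u|\ge R^2$ and $|u-u'|\ge8K^2R'$. Then
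$$\PP\{\dist(\sigma(H_\Lambda),\sigma(H_{\Lambda'}))\le4e^{-2KR}\}\le C(R')^dR^{-40d}.$$
\end{lem}

\begin{proof}
Let $\eta=4e^{-2KR}$, so that $3\eta\le e^{-KR}$. For each of the at most $5/\eta$ points $E\in\eta\Z\cap[-2,2]$, put
$$\varphi_E=\big(3\eta-\dist(E,\sigma(H_\Lambda))\big)^+,\quad\varphi_E'=\big(3\eta-\dist(E,\sigma(H_{\Lambda'}))\big)^+.$$
These are $1$-Lipschitz functions of the potential. Both spectra lie in $[-2,2]$, so the event in question implies $\varphi_E\varphi_E'\ge\eta^2$ for some $E$. By (W), $\EE\varphi_E\le3\eta R^{-40d}$. Also $\sum_E\varphi_E'\le18\eta\,\#\Lambda'$. By (M), applied with radius $R'$, the probability is at most
$$\eta^{-2}\sum_E\big(\EE\varphi_E\,\EE\varphi_E'+e^{-7KR'}\big)\le54R^{-40d}\,\#\Lambda'+e^{-KR}.\qedhere$$
\end{proof}

For $k\ge1$, $u\in\Z^d$ and $t\in[1,2]$, let $\cE_k^t(u)$ be the set of all $E\in\R$ such that
$$\dist(E,\sigma(H_{\Lambda_R(v)}))\le te^{-2KR}\quad\mbox{for some box }\Lambda_R(v)\subset\Lambda_{L_k}(u)\mbox{ with }R\ge L_{k-1}.$$
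There are at most $CL_k^{d+1}$ such boxes, and $L_{k-1}\ge L_k^{2/3}$. So if $|u|,|u'|\ge L_k^3$ and $|u-u'|\ge Y_kL_k/4$, Lemma \ref{lem:twobox} gives
\begin{equation}\label{eqn:double}
\PP\{\cE_k^2(u)\cap\cE_k^2(u')\ne\varnothing\}\le CL_k^{3d+2-80d/3}\le L_k^{-20d}.
\end{equation}

The following notions do not refer to any particular energy.

\begin{defn}\label{def:bad}
Fix $t\in[1,2]$. No site is \emph{$1$-bad}. Suppose that $k$-bad sites have been defined, and write $L=L_k$, $Y=Y_k$.
\begin{itemize}
\item A site $v$ is a \emph{$k$-defect} if $\Lambda_{Y^2L}(v)$ contains either a $k$-bad site, or a site $v'$ with $|v'-v|>YL/4$ and $\cE_k^t(v)\cap\cE_k^t(v')\ne\varnothing$.
\item A site $u$ is \emph{$(k+1)$-bad} if it is a $k$-defect and there is another $k$-defect $v$ with $Y^3L/4<|v-u|\le Y^4L$.
\end{itemize}
When $t$ is not mentioned, it is equal to $1$, and we write $\cE_k=\cE_k^1$.
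\end{defn}

By induction, whether $u$ is $k$-bad depends only on the potential in $\Lambda_L(u)$, and whether $v$ is a $k$-defect depends only on the potential in $\Lambda_{2Y^2L}(v)$. Both properties persist when $t$ is increased. They also persist when the potential is changed by at most $\delta$ at each site and $t$ is increased by $\delta e^{2KL}$.

\begin{prop}\label{prop:bad}
If $k\ge1$ and $|u|\ge L_k^3$, then $u$ is $k$-bad with probability at most $L_k^{-14d}$.
\end{prop}

\begin{proof}
We prove by induction that this holds with $t=t_k:=1+2^{-k}$. The case $k=1$ is trivial. Assume the statement for $k$, write $L=L_k$, $Y=Y_k$, and let $|u|\ge L_{k+1}^3$. All sites of $\Lambda_{L_{k+1}}(u)$ have norm at least $L^3$. By the inductive hypothesis and \eqref{eqn:double}, a given site of $\Lambda_{Y^4L}(u)$ is a $k$-defect for $t_k$ with probability at most
$$(3L^{6/5})^d(L^{-14d}+L^{-20d})\le L^{-12d}.$$

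Let $\delta=e^{-3KL}$, so that $\delta e^{2KL}\le t_k-t_{k+1}$. For $v\in\Lambda_{Y^4L}(u)$, let $\mathcal A_v$ be the set of potentials on $\Lambda=\Lambda_{2Y^2L}(v)$ which make $v$ a $k$-defect for $t_{k+1}$. Put $\varphi_v=(\delta-\dist(V_\Lambda,\mathcal A_v))^+$, with distance in the maximum norm. If $\varphi_v>0$, then $v$ is a $k$-defect for $t_k$. Thus $\EE\varphi_v\le\delta L^{-12d}$.

If $|v-u|>Y^3L/4$, then by (M) the probability that both $u$ and $v$ are $k$-defects for $t_{k+1}$ is at most
$$\delta^{-2}\EE(\varphi_u\varphi_v)\le L^{-24d}+\exp\Big(6KL+2KY^2L-\frac{Y^3L}{4K}\Big)\le2L^{-24d}.$$
There are at most $(3L^{7/5})^d$ choices of $v$. So $u$ is $(k+1)$-bad for $t_{k+1}$ with probability at most $L^{-21d}\le L_{k+1}^{-14d}$.
\end{proof}

\subsection{Decay away from resonances}

This subsection is deterministic. Let $E\in\R$, and let $\psi:\Z^d\to\CC$ be any solution of $H\psi=E\psi$. For a box $\Lambda=\Lambda_R(z)$, the equation gives
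\begin{equation}\label{eqn:boundary}
\|(H_\Lambda-E)\psi|_\Lambda\|\le(2R+3)^{d/2}\max_{|v-z|=R+1}|\psi(v)|.
\end{equation}
Given $m>0$, call a site $u$ \emph{$(m,\ell)$-regular} if there is $v$ with $0<|v-u|\le\ell$ and
\begin{equation}\label{eqn:regular}
|\psi(u)|\le e^{-m|v-u|}|\psi(v)|.
\end{equation}
This property persists when $m$ is decreased or $\ell$ is increased.

\begin{lem}\label{lem:exit}
Let $S$ be a finite set of $(m,\ell)$-regular sites, and let $u\in S$. Then \eqref{eqn:regular} holds for some $v\notin S$ with $\dist(v,S)\le\ell$.
\end{lem}

\begin{proof}
We may assume $\psi(u)\ne0$. Starting from $u$, apply regularity repeatedly as long as the current site lies in $S$. Along this path $|\psi|$ increases strictly, so the path leaves $S$. Let $v$ be its first site outside $S$, and use the triangle inequality.
\end{proof}

The next lemma is where the exponential loss in (W) is absorbed.

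\begin{lem}\label{lem:isolated}
Let $R\ge L_0$ and $Y\ge4$ be integers, and let $m>6K$. Assume that
\begin{itemize}
\item[(i)] every site of $S=\{v:R/4<|v-u|\le YR\}$ is $(m,R)$-regular;
\item[(ii)] $\dist(E,\sigma(H_{\Lambda_R(z)}))>e^{-2KR}$ whenever $|z-u|\le R/4$.
\end{itemize}
Then $u$ is $((1-3/Y)m,2YR)$-regular.
\end{lem}

\begin{proof}
We may assume $\psi(u)\ne0$. Let $z$ maximize $|\psi|$ on $\{|z-u|\le R/4\}$. By (ii) and \eqref{eqn:boundary}, there is $v_0$ with $|v_0-z|=R+1$ and $|\psi(z)|\le e^{3KR}|\psi(v_0)|$. We have $3R/4<|v_0-u|\le2R$, so $v_0\in S$. By Lemma \ref{lem:exit}, there is $v\notin S$ with $|v-u|\le(Y+1)R$ and
$$|\psi(z)|\le e^{3KR-m|v-v_0|}|\psi(v)|.$$
If $|v-u|\le R/4$, then $|v-v_0|>R/2$, and so $|\psi(z)|<|\psi(v)|$. This contradicts the choice of $z$. Hence $|v-u|>YR$, and
$$m|v-v_0|-3KR\ge m(|v-u|-3R)\ge(1-3/Y)m|v-u|.$$
Since $|\psi(u)|\le|\psi(z)|$, the lemma follows.
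\end{proof}

Put $m_1=\frac12\log\lambda$ and $m_{k+1}=(1-3/Y_k)^2m_k$. If $\lambda_0$ is large and $\lambda\ge\lambda_0$, then
$$m_k\ge m_\infty:=\tfrac14\log\lambda>6K,\quad\forall k\ge1.$$

\begin{prop}\label{prop:regular}
If $\lambda_0$ is sufficiently large, the following holds for all $\lambda\ge\lambda_0$ and $k\ge1$. If $u$ is not $k$-bad and $E\notin\cE_k(u)$, then $u$ is $(m_k,L_k)$-regular.
\end{prop}

\begin{proof}
Let $k=1$. The value $V(u)$ is within $3^d/\lambda$ of the spectrum of $H_{\Lambda_{L_1}(u)}$. So if $E\notin\cE_1(u)$ and $\lambda_0$ is large, then $|V(u)-E|\ge\frac12e^{-2KL_1}$. The equation at $u$ gives
$$|\psi(u)|\le2\cdot3^de^{2KL_1}\lambda^{-1}\max_{|v-u|=1}|\psi(v)|\le e^{-m_1}\max_{|v-u|=1}|\psi(v)|,$$
again for large $\lambda_0$. This is the last condition on $\lambda_0$.

Assume the statement for $k$, and write $L=L_k$, $Y=Y_k$. Suppose that $u$ is not $(k+1)$-bad and that $E\notin\cE_{k+1}(u)$. The latter assumption provides hypothesis (ii) in both applications of Lemma \ref{lem:isolated} below, since all boxes involved lie in $\Lambda_{L_{k+1}}(u)$ and have radius at least $L$.

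We first show that every $v\in\Lambda_{Y^4L}(u)$ which is not a $k$-defect is $((1-3/Y)m_k,2Y^2L)$-regular. No site of $\Lambda_{Y^2L}(v)$ is $k$-bad. If $E\notin\cE_k(v)$, the inductive hypothesis applies to $v$ itself. If $E\in\cE_k(v)$, then $E\notin\cE_k(v')$ whenever $YL/4<|v'-v|\le Y^2L$. All these $v'$ are then $(m_k,L)$-regular, and Lemma \ref{lem:isolated} applies at $v$ with $R=YL$.

This finishes the proof if $u$ is not a $k$-defect. Otherwise, since $u$ is not $(k+1)$-bad, no site $v$ with $Y^3L/4<|v-u|\le Y^4L$ is a $k$-defect. By the previous paragraph, Lemma \ref{lem:isolated} applies at $u$ with $R=Y^3L$ and $m=(1-3/Y)m_k$. It shows that $u$ is $(m_{k+1},2Y^4L)$-regular, and $2Y^4L\le L_{k+1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $\lambda\ge\lambda_0$ and $T$. For $\psi:\Z^d\to\CC$, let
$$\|\psi\|_*^2=\sum_{n\in\Z^d}(1+|n|)^{-2d}|\psi(n)|^2,$$
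so that $|\psi(n)|\le(1+|n|)^d\|\psi\|_*$.

\subsection{An alternative for solutions}

\begin{prop}\label{prop:alternative}
For almost every $x$ there is $k_0$ with the following property. Let $k\ge k_0$, $E\in\R$, $H\psi=E\psi$ and $\|\psi\|_*=1$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $|\psi(v)|\le e^{-L_k}$ whenever $|v|\le L_k$;
\item[(ii)] $|\psi(u)|\le e^{-m_\infty|u|/3}$ whenever $2L_k^4\le|u|\le L_k^7$.
\end{itemize}
\end{prop}

\begin{proof}
Write $L=L_k$, and consider the following statements.
\begin{itemize}
\item[(a)] No site $u$ with $L^3\le|u|\le L^8$ is $k$-bad.
\item[(b)] $\cE_k(u)\cap\cE_k(u')=\varnothing$ whenever $L^3\le|u|,|u'|\le5L^3$ and $|u-u'|\ge L^2$.
\item[(c)] $\dist(\cE_k(u),\sigma(H_{\Lambda_\rho(0)}))>e^{-2KL}$ whenever $L^4\le|u|\le L^8$ and $\rho\in\{2L^3,4L^3\}$.
\end{itemize}
By Proposition \ref{prop:bad}, (a) fails with probability at most $CL^{-6d}$. By \eqref{eqn:double}, (b) fails with probability at most $CL^{-14d}$. For (c), apply Lemma \ref{lem:twobox} with $\Lambda'=\Lambda_\rho(0)$ and with $\Lambda$ any of the boxes defining $\cE_k(u)$. This shows that (c) fails with probability at most $CL^{12d+1-80d/3}$. By the Borel--Cantelli lemma, almost surely all three statements hold for all large $k$. We fix such a $k$; how large it must be does not depend on $E$ or $\psi$.

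The shells $S_\rho=\{u:\big||u|-\rho\big|\le L^3/2\}$, $\rho\in\{2L^3,4L^3\}$, are at distance at least $L^3$ from each other. By (b), we can choose $\rho$ so that $E\notin\cE_k(u)$ for all $u\in S_\rho$. By (a) and Proposition \ref{prop:regular}, all sites of $S_\rho$ are $(m_\infty,L)$-regular. So Lemma \ref{lem:exit} gives
$$|\psi(u)|\le e^{-m_\infty L^2}(1+5L^3)^d\quad\mbox{for }|u|=\rho+1.$$
With $\Lambda=\Lambda_\rho(0)$, it follows from \eqref{eqn:boundary} that $\|(H_\Lambda-E)\psi|_\Lambda\|\le e^{-L^2}$.

Suppose that (i) fails. Then $\|\psi|_\Lambda\|>e^{-L}$, and hence
$$\dist(E,\sigma(H_\Lambda))\le e^{L-L^2}\le e^{-2KL}.$$
By (c), (a) and Proposition \ref{prop:regular}, every site $v$ with $L^4\le|v|\le L^8$ is $(m_\infty,L)$-regular. For $2L^4\le|u|\le L^7$, apply Lemma \ref{lem:exit} to $S=\{v:|v-u|\le|u|/2\}$. We obtain
$$|\psi(u)|\le e^{-m_\infty|u|/2}(1+2|u|)^d\le e^{-m_\infty|u|/3},$$
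which is (ii).
\end{proof}

From now on, fix $x$ as in Proposition \ref{prop:alternative}. Since $2L_{k+1}^4\le L_k^7$, the annuli appearing in (ii) cover all sites of sufficiently large norm.

\subsection{Pure point spectrum}

We use the standard expansion in generalized eigenfunctions; see \cite[\S7]{Ki}. Since $(1+|n|)^{-d}$ is square summable, all spectral measures of $H$ are carried by the set of $E$ for which $H\psi=E\psi$ has a solution with $\|\psi\|_*=1$.

For such a solution, alternative (i) of Proposition \ref{prop:alternative} fails for all large $k$, because $\psi\ne0$. Therefore $|\psi(u)|\le e^{-m_\infty|u|/3}$ for all large $|u|$, and $E$ is an eigenvalue. So the spectral measures are carried by the countable set of eigenvalues, and $H$ has an orthonormal basis $\{\psi_j\}$ of eigenfunctions. The same argument applies to each $\psi_j/\|\psi_j\|_*$ and shows that it decays exponentially.

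\subsection{Dynamical localization}

Fix $v\in\Z^d$. If $|u|$ is large enough, there is $k\ge k_0$ with $|v|\le L_k$ and $2L_k^4\le|u|\le L_k^7$. Whichever alternative of Proposition \ref{prop:alternative} holds for $\psi_j/\|\psi_j\|_*$, we have
$$\frac{|\psi_j(v)\psi_j(u)|}{\|\psi_j\|_*^2}\le\max\Big\{e^{-L_k}(1+|u|)^d,\ (1+|v|)^de^{-m_\infty|u|/3}\Big\}\le e^{-|u|^{1/8}},$$
for all $|u|$ beyond a bound independent of $j$. By Parseval's identity,
$$\sum_j\|\psi_j\|_*^2=\sum_{n\in\Z^d}(1+|n|)^{-2d}<\infty.$$
Hence for all large $|u|$,
$$\sup_{t\in\R}|\langle\delta_u,e^{-itH}\delta_v\rangle|\le\sum_j|\psi_j(v)\psi_j(u)|\le Ce^{-|u|^{1/8}}.$$
All moments of $e^{-itH}\delta_v$ are therefore bounded in $t$. This completes the proof of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{ADZ1} A. Avila, D. Damanik and Z. Zhang, Schr\"odinger operators with potentials generated by hyperbolic transformations: I. Positivity of the Lyapunov exponent. Invent. Math. 231 (2023), 851--927.

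\bibitem{ADZ2} A. Avila, D. Damanik and Z. Zhang, Schr\"odinger operators with potentials generated by hyperbolic transformations: II. Large deviations and Anderson localization. arXiv:2402.00215.

\bibitem{BG} E. Bombieri and W. Gubler, Heights in Diophantine Geometry, Cambridge University Press, 2006.

\bibitem{B1} J. Bourgain, On localization for lattice Schr\"odinger operators involving Bernoulli variables. Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1850, Springer, 2004, 77--99.

\bibitem{B2} J. Bourgain, Anderson localization for quasi-periodic lattice Schr\"odinger operators on $\Z^d$, $d$ arbitrary. Geom. Funct. Anal. 17 (2007), 682--706.

\bibitem{BB} J. Bourgain and E. Bourgain-Chang, A note on Lyapunov exponents of deterministic strongly mixing potentials. J. Spectr. Theory 5 (2015), 1--15.

\bibitem{BGS} J. Bourgain, M. Goldstein and W. Schlag, Anderson localization for Schr\"odinger operators on $\Z^2$ with quasi-periodic potential. Acta Math. 188 (2002), 41--86.

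\bibitem{BS} J. Bourgain and W. Schlag, Anderson localization for Schr\"odinger operators on $\Z$ with strongly mixing potentials. Comm. Math. Phys. 215 (2000), 143--175.

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales. Ann. Probab. 1 (1973), 19--42.

\bibitem{C} V. Chulaevsky, Anderson localization for generic deterministic operators. J. Funct. Anal. 262 (2012), 1230--1250.

\bibitem{CS} V. Chulaevsky and T. Spencer, Positive Lyapunov exponents for a class of deterministic potentials. Comm. Math. Phys. 168 (1995), 455--466.

\bibitem{DK1} H. von Dreifus and A. Klein, A new proof of localization in the Anderson tight binding model. Comm. Math. Phys. 124 (1989), 285--299.

\bibitem{DK2} H. von Dreifus and A. Klein, Localization for random Schr\"odinger operators with correlated potentials. Comm. Math. Phys. 140 (1991), 133--147.

\bibitem{DT} M. Drmota and R. F. Tichy, Sequences, Discrepancies and Applications, Lecture Notes in Math. 1651, Springer, 1997.

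\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy. Comm. Math. Phys. 88 (1983), 151--184.

\bibitem{GS} R. Gao and W. Shen, Analytic skew-products of quadratic polynomials over Misiurewicz-Thurston maps. Discrete Contin. Dyn. Syst. 34 (2014), 2013--2036.

\bibitem{H} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. Comment. Math. Helv. 58 (1983), 453--502.

\bibitem{I} J. Z. Imbrie, On many-body localization for quantum spin chains. J. Stat. Phys. 163 (2016), 998--1048.

\bibitem{JK} S. Jitomirskaya and I. Kachkovskiy, All couplings localization for quasiperiodic operators with monotone potentials. J. Eur. Math. Soc. 21 (2019), 777--795.

\bibitem{JLS} S. Jitomirskaya, W. Liu and Y. Shi, Anderson localization for multi-frequency quasi-periodic operators on $\Z^d$. Geom. Funct. Anal. 30 (2020), 457--481.

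\bibitem{Ki} W. Kirsch, An invitation to random Schr\"odinger operators. Random Schr\"odinger Operators, Panor. Synth\`eses 25, Soc. Math. France, 2008, 1--119.

\bibitem{Kr} H. Kr\"uger, Localization for random operators with non-monotone potentials with exponentially decaying correlations. Ann. Henri Poincar\'e 13 (2012), 543--598.

\bibitem{PWP} Y. Peng, C. Wang and D. Piao, Anderson localization for Schr\"odinger operators with monotone potentials generated by the doubling map. arXiv:2604.02839.

\bibitem{R} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
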